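\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{tikz}

\newtheorem*{theorem}{Theorem}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Kojima--Mizushima orbifold via two triangles]
{The Dehn filling space of the Kojima--Mizushima orbifold via two triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Kojima and Mizushima that the Dehn filling space of their hyperbolic 3-orbifold is the exterior of a hexagon. The filling equation reduces to one monotone equation in one real variable.
\end{abstract}

\maketitle

\section{Introduction}

By W. Thurston's theorem \cite{Thu}, the Dehn filling space of a cusped hyperbolic 3-manifold contains a neighborhood of infinity. C. Hodgson and S. Kerckhoff \cite{HK} made this quantitative, but the whole space is known in few cases. W. Neumann and A. Reid \cite{NR} found it for one cusp of the Whitehead link complement. S. Kojima and S. Mizushima \cite{KM} built an orbifold $N$ with one torus cusp from the hexagonal circle packing. They proved that its finite Dehn filling coefficients are exactly the pairs $(\mu,\lambda)$ with
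\begin{equation*}
\max\{|\mu|,\,|\lambda|,\,|\mu+\lambda|\}>2,
\end{equation*}
and that the holonomy diverges at the boundary hexagon.

Their proof starts from Mizushima's description \cite{Miz} of the affine tori packed by one circle, given by two transcendental equations in the complex lengths. It uses the convexity of certain level curves, a division of the moduli space into twelve regions, an asymptotic analysis and a dihedral symmetry. Properness of the holonomy map is taken from \cite{KMT}.

The proof below needs none of these. We cut each deformation into two pieces lying over euclidean triangles, and observe that the rotation angles of the holonomy are differences of angles of the two triangles. The real part of the filling equation is then linear. The imaginary part asks that an increasing function, with supremum $\pi\max\{|\mu|,|\lambda|,|\mu+\lambda|\}$, take the value $2\pi$. This treats all directions at once, and also shows that the coefficient determines the deformation. Beyond elementary geometry, we use only the Hopf--Rinow theorem and the fact that a closed Riemann surface of genus one is a quotient of $\mathbb{C}$ by a lattice.

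Several ingredients are borrowed. The pair of triangles is the cell of P. Doyle's spiral packings, studied by A. Beardon, T. Dubejko and K. Stephenson \cite{BDS}. Two-parameter families of packings on affine tori with arbitrary combinatorics were constructed by C. Sass \cite{Sas}, and W. Y. Lam \cite{Lam}, following I. Rivin \cite{Riv}, uses the scaling part of the holonomy as a coordinate, as we do. The monotonicity of angles in terms of radii is familiar from \cite[Chapter 13]{Thu} and \cite{CdV}. What we add is the reduction of the filling equation to this monotonicity.

The next three sections describe $N$ and find all its deformations. In the two sections after them, we solve the filling equation and examine the boundary.

\section{Construction}

We use coordinates $(z,h)$ on $\mathbb{H}^3=\mathbb{C}\times\mathbb{R}_+$, and extend similarities of $\mathbb{C}$ to isometries of $\mathbb{H}^3$. Take the circles of radius $1/2$ centered at the points of $\mathbb{Z}+\mathbb{Z}e^{\pi i/3}$, and the incircles of the unit triangles of this lattice. Remove from $\mathbb{H}^3$ the open hemiballs over all these circles, and divide by the lattice. The result, with its faces regarded as mirrors, is the orbifold $N$ of \cite{KM}. Its underlying space is $T^2\times[0,\infty)$ with three boundary points deleted, the \emph{ideal vertices}. Its faces are an ideal hexagon and two ideal triangles. We write $\pi_1$ for the fundamental group of the underlying space, and mark it by the generators $\alpha,\beta$ corresponding to $1,e^{\pi i/3}$.

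Let $\ell$ be the geodesic $\{z=0\}$. The universal cover of $\mathbb{H}^3-\ell$ is $Y=\mathbb{C}\times\mathbb{R}_+$, with projection $(w,h)\mapsto(e^w,h)$. Each $a\in\mathbb{C}$ acts isometrically on $Y$ by $(w,h)\mapsto(w+a,e^{\Re a}h)$, and preserves
\begin{equation*}
V_\varepsilon=\{(w,h)\in Y : |e^w|\le\varepsilon h\},
\end{equation*}
the preimage of a tube about $\ell$.

As in \cite{KM}, only the torus end is filled, and the ideal vertices stay ideal. Thus a \emph{Dehn filling deformation} of $N$ is a hyperbolic structure $R$ on its oriented underlying space with the following properties.
\begin{enumerate}
\item[(D1)] The faces are totally geodesic ideal polygons meeting at right angles. Each ideal vertex has a neighborhood isometric to a \emph{chimney} $Q\times[1,\infty)\subset\mathbb{H}^3$, where $Q$ is a rectangle.
\item[(D2)] The torus end has a neighborhood isometric, with its marking and orientation, to $V_\varepsilon/c(\pi_1)$, where $c$ is an isomorphism of $\pi_1$ onto a lattice in $\mathbb{C}$.
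\end{enumerate}
Condition (D2) says that the completion of $R$ has a singularity of Dehn surgery type. The complex length $c$ is defined up to sign, since exchanging the two ends of $\ell$ replaces it by $-c$. The \emph{Dehn filling coefficient} $\pm(\mu,\lambda)\in\mathbb{R}^2$ is defined by
\begin{equation}\label{Eq:Filling}
\mu\,c(\alpha)+\lambda\,c(\beta)=\pm2\pi i .
\end{equation}
The \emph{Dehn filling space} consists of all these coefficients, together with $\infty$ for $N$ itself.

\section{Affine Tori from Two Triangles}\label{Sec:Tori}

For $u=(u_1,u_2,u_3)\in\mathbb{R}^3$, take three mutually externally tangent circles of radii $r_j=e^{u_j}$, with centers $P_1,P_2,P_3$ in counterclockwise order. Let $\Delta(u)$ be the triangle of centers, and $A_j(u)$ its angle at $P_j$. Adding the same number to all $u_j$ only rescales the picture.

Glue $\Delta(u)$ to a second triangle $\Delta(u')$ by similarities, attaching each side $P_jP_k$ to the side $P'_kP'_j$. The points of tangency on these two sides match exactly when $r_j/r_k=r'_k/r'_j$. Hence they match on all three sides if and only if
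\begin{equation}\label{Eq:Match}
u_1+u'_1=u_2+u'_2=u_3+u'_3,
\end{equation}
that is, $u'=-u$ after rescaling. We take $u'=-u$, and abbreviate $A_j=A_j(u)$ and $A'_j=A_j(-u)$.

The glued surface is a torus with one vertex. The six angles at the vertex add up to $\pi+\pi$, and the gluings match the radii of the circles centered there. So the six corners close up in the plane, and we obtain a complex affine torus $T(u)$. We mark it by the loops $\alpha=P_1P_2$ and $\beta=P_1P_3$.

\begin{figure}[hbt]
\begin{center}
\begin{tikzpicture}[scale=1.25,font=\footnotesize]
\coordinate (a) at (0,0);
\coordinate (b) at (2.5,0);
\coordinate (c) at (0.76,2.065);
\coordinate (d) at (3.567,3.123);
\begin{scope}
\clip (a)--(b)--(d)--(c)--cycle;
\draw[gray] (a) circle (1);
\draw[gray] (b) circle (1.5);
\draw[gray] (c) circle (1.2);
\draw[gray] (d) circle (1.8);
\end{scope}
\draw (a)--(b)--(d)--(c)--cycle;
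\draw (b)--(c);
\node[below left] at (a) {$P_1$};
\node[below right] at (b) {$P_2=P_3'$};
\node[above left] at (c) {$P_3=P_2'$};
\node[above right] at (d) {$P_1'$};
\node at (0.38,0.24) {$A_1$};
\node at (1.95,0.22) {$A_2$};
\node at (2.40,0.55) {$A_3'$};
\node at (0.85,1.55) {$A_3$};
\node at (1.30,1.92) {$A_2'$};
\node at (3.12,2.66) {$A_1'$};
\end{tikzpicture}
\caption{A fundamental domain of $T(u)$}
\label{Fig:Domain}
\end{center}
\end{figure}

To find the holonomy $\rho$, lay out the triangles as in Figure \ref{Fig:Domain}. The oriented sides $P_1P_2$, $P_1P_3$, $P_2P'_1$, $P_3P'_1$ have arguments
\begin{equation*}
0,\qquad A_1,\qquad \pi-A_2-A'_3,\qquad A'_2-A_2 .
\end{equation*}
The similarity $\rho(\alpha)$ sends $P_1P_3$ to $P_2P'_1$, and the circle about $P_1$ to the circle about $P_2$. It therefore scales by $r_2/r_1$ and rotates by $\pi-A_1-A_2-A'_3=A_3-A'_3$. Likewise $\rho(\beta)$ sends $P_1P_2$ to $P_3P'_1$, scales by $r_3/r_1$ and rotates by $A'_2-A_2$.

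Suppose now that $u$ is \emph{nonconstant}, meaning that its entries are not all equal. We recall the classical argument \cite{Gun} that the developing map $g$ is then an exponential. Write $T(u)=\mathbb{C}/\Lambda$ as a Riemann surface. The function $g''/g'$ is entire and $\Lambda$-periodic, hence constant. The constant is nonzero, because $\rho$ does not consist of translations. After affine changes of coordinates in the source and target, we thus have $g(w)=e^w$.

Let $c:\pi_1\to\Lambda$ give the deck translations, so that $\rho(\gamma)$ is multiplication by $e^{c(\gamma)}$. The numbers $\Im c(\alpha)$ and $\Im c(\beta)$ are the changes of $\arg z$ along the developed segments $P_1P_2$ and $P_1P_3$, which miss $0$. So they lie in $(-\pi,\pi)$, as do the two rotation angles found above. It follows that
\begin{equation}\label{Eq:Lengths}
\begin{aligned}
c(\alpha)&=u_2-u_1+i\,(A_3-A'_3),\\
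c(\beta)&=u_3-u_1+i\,(A'_2-A_2).
\end{aligned}
\end{equation}

\section{Deformations}\label{Sec:Deformations}

The three points of tangency of $\Delta(u)$ span an ideal triangle in $\mathbb{H}^3$. On the hemisphere over each of the three circles, take the geodesic triangle spanned by the top of the hemisphere and the two points of tangency, and call it a \emph{sector}. The ideal triangle and the three sectors form a \emph{floor} over $\Delta(u)$. The \emph{block} $B(u)$ consists of the points of $\Delta(u)\times\mathbb{R}_+$ on or above the floor, including the vertical lines over the points of tangency. The sectors are perpendicular to the vertical walls they meet. They are also perpendicular to the ideal triangle, since the circle through the points of tangency is the incircle of $\Delta(u)$, which is orthogonal to the three circles.

The similarities defining $T(u)$ glue $B(u)$ to $B(-u)$ along their walls. Call the result $N(u)$. We have $N(0)=N$, and the gluing pattern identifies the underlying space of every $N(u)$ with that of $N$. Since the six corners close up, the structure is nonsingular along the vertical edge, and the six sectors form an ideal hexagon. At each ideal vertex, two rectangular links join along one side to form a rectangle. Thus (D1) holds.

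If $u$ is nonconstant, Section \ref{Sec:Tori} identifies the universal cover of $N(u)$ with a region $\{h\ge h_0(w)\}$ in $Y$. Here $h_0$ is the height of the floor, extended by $0$ at the points of tangency. The function $h_0(w)/|e^w|$ is continuous and $\Lambda$-periodic, hence bounded. So the region contains $V_\varepsilon$ for small $\varepsilon$, and (D2) holds. We conclude that \emph{for nonconstant $u$, the structure $N(u)$ is a Dehn filling deformation with complex lengths \eqref{Eq:Lengths}.}

\medskip

Conversely, let $R$ be any Dehn filling deformation, with either choice of the sign of $c$. We will cut $R$ into two blocks. Its universal cover $\widetilde R$ contains $V=V_\varepsilon$, and the projection $V\to\mathbb{H}^3$ extends to a developing map $D:\widetilde R\to\mathbb{H}^3$, with holonomy $z\mapsto e^{c(\gamma)}z$. Let $K$ be the closure of $\widetilde R-V$, with its path metric $d_K$. It is complete, because $K/\pi_1$ is the union of a compact set and three chimneys.

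\smallskip
\emph{Step 1. The image of $D$ misses $\ell$. For $x\in\widetilde R$ and $p\in\ell$, the segment $[D(x),p)$ is the image of a path starting at $x$.}

This is a variant of the shortest path argument in \cite[Section 4]{KM}. For $x\in V$ the assertion is clear, since tubes about $\ell$ are convex. For $x\in K$, consider the paths from $x$ which end up in $V$ and whose images tend to $p$. If such a path first meets $V$ at $q$, its length is at least $d_K(x,q)+d(D(q),p)$. By the Hopf--Rinow theorem, this sum attains its minimum at some $q\in\partial V$, and $x$ is joined to that $q$ by a shortest path in $K$. Continuing along the lift of $[D(q),p)$ gives a shortest path of the kind considered. By (D1), every point of $\widetilde R$ has a neighborhood which $D$ maps isometrically onto a convex set. Hence the image of our path is a geodesic, namely $[D(x),p)$. Its final part is off $\ell$, so $D(x)\notin\ell$.

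\smallskip
\emph{Step 2. Each face of $\widetilde R$ develops into a hemisphere, with $\widetilde R$ on the upper side.}

For a face $F$, let $H_F$ be the closed half space bounded by the plane of $D(F)$, on the side where $\widetilde R$ lies near $F$. Step 1, applied to a point of $F$, gives $\ell\subset H_F$. So $\infty$ is in the closure of every $H_F$, and it suffices to show that $\partial H_F$ is not vertical.

The ideal polygon $D(F)$ is the intersection of $\partial H_F$ with the half spaces of the adjacent faces. If $\partial H_F$ were vertical, $\infty$ would therefore be a vertex of $D(F)$. The chimney at that vertex would develop onto a set $Q\times[h_1,\infty)$, where $Q\times\mathbb{R}_+$ is the intersection of four of our half spaces and so contains $\ell$. Then the image of $D$ would meet $\ell$, contrary to Step 1.

\smallskip
\emph{Step 3. $R$ is the disjoint union of the vertical rays rising from $\partial R$ and the three vertical lines rising from the ideal vertices.}

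The upward unit vector field of $\mathbb{H}^3$ and the function $f=|z|/h$ are invariant under the holonomy, so they are defined on $R$. By Step 1, $f>0$. Flowing for time $s$ multiplies $f$ by $e^{-s}$, and the sets $\{f\ge\delta\}$ with $\delta>0$ are complete. Hence a flow line can stop only at $\partial R$. By Step 2 the field points strictly inward along every face, so flow lines continue upward forever and meet $\partial R$ at most once.

If a flow line continues downward forever, then $f\to\infty$ along it, so it eventually stays in one chimney. Being a geodesic, it runs into the ideal vertex. Each ideal vertex receives exactly one such line, the vertical line over its developed image.

\smallskip
\emph{Step 4. $R$ is the union of two blocks.}

Let $F$ be a triangular face of $\widetilde R$. The planes of the three adjacent hexagons are perpendicular to $D(F)$ along its sides. The half spaces beyond them are thus disjoint, and touch in pairs at the vertices of $D(F)$. By Step 2 they are hemiballs, so their circles are mutually externally tangent. Hence $D(F)$ is the ideal triangle in the floor determined by these circles.

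Let $G$ be a hexagonal face. Of two orthogonal circles, each has its center outside the other. So the top of the hemisphere of $G$ lies outside the six adjacent hemiballs, and is an interior point of $D(G)$. Joining it to the six vertices cuts $G$ into six sectors, each belonging to the floor of the adjacent triangle.

This cuts $\partial R$ into two floors, in the same pattern as $\partial N$. By Step 3, the flow lines above them cut $R$ into two blocks $B(u)$ and $B(u')$. The walls are glued by elements of the holonomy, which are similarities, and the ideal vertices match. By \eqref{Eq:Match} we may take $u'=-u$, so $R=N(u)$ as marked structures.

\smallskip
Since $c(\pi_1)$ is a lattice, $\Re c\neq0$, and so $u$ is nonconstant. The developing maps of $R$ and $N(u)$ differ by a similarity. It fixes $0$, the only point of $\mathbb{C}$ fixed by either holonomy, so it preserves $dz/z$. The periods of this form are the complex lengths. We conclude that \emph{every Dehn filling deformation, with either sign of $c$, is $N(u)$ for a nonconstant $u$ satisfying \eqref{Eq:Lengths}.}

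\section{Dehn Filling Coefficients}\label{Sec:Coefficients}

Fix $(\mu,\lambda)\ne(0,0)$; the origin never satisfies \eqref{Eq:Filling}. By Section \ref{Sec:Deformations}, the deformations with this coefficient are the $N(u)$ for which the numbers \eqref{Eq:Lengths} satisfy $\mu c(\alpha)+\lambda c(\beta)=2\pi i$. Normalize $u_1=0$. The real part of the equation is $\mu u_2+\lambda u_3=0$, that is,
\begin{equation*}
u=tv \quad\text{for some } t\in\mathbb{R},\qquad\text{where } v=(0,\lambda,-\mu).
\end{equation*}
The imaginary part is $\mu(A_3-A'_3)+\lambda(A'_2-A_2)=2\pi$, which we write as
\begin{equation}\label{Eq:Main}
\Phi_v(t)=2\pi,\qquad\text{where }\
\Phi_v(t)=\sum_{j=1}^3 v_j\bigl(A_j(-tv)-A_j(tv)\bigr).
\end{equation}

It remains to find the range of $\Phi_v$. Put $\varphi(t)=\sum_j v_jA_j(tv)$, so that $\Phi_v(t)=\varphi(-t)-\varphi(t)$. With $r_j=e^{tv_j}$, the inradius $r_0$ of $\Delta(tv)$ satisfies
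\begin{equation}\label{Eq:Inradius}
\tan\frac{A_j}{2}=\frac{r_0}{r_j},\qquad
r_0^2=\frac{r_1r_2r_3}{r_1+r_2+r_3},
\end{equation}
the second identity being Heron's formula. The logarithmic derivative of the first gives $\dot A_j=(\kappa-v_j)\sin A_j$, where $\kappa=\dot r_0/r_0$. Since $\sum_j\dot A_j=0$ and $v$ is nonconstant,
\begin{equation*}
\dot\varphi=\sum_{j=1}^3(v_j-\kappa)\dot A_j=-\sum_{j=1}^3(v_j-\kappa)^2\sin A_j<0 .
\end{equation*}
For distinct $j,k\in\{1,2,3\}$, \eqref{Eq:Inradius} also gives
\begin{equation*}
\tan^2\frac{A_j}{2}<\frac{r_k}{r_j}=e^{t(v_k-v_j)} .
\end{equation*}
So as $t\to\infty$, the angle $A_j$ tends to $0$ unless $v_j=\min v$. The angles add up to $\pi$, whence $\varphi(t)\to\pi\min v$. In the same way, $\varphi(t)\to\pi\max v$ as $t\to-\infty$.

Thus $\Phi_v$ is odd, has positive derivative, and maps $\mathbb{R}$ onto $(-\pi\|v\|,\pi\|v\|)$, where
\begin{equation*}
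\|v\|=\max v-\min v=\max\{|\mu|,\,|\lambda|,\,|\mu+\lambda|\}.
\end{equation*}
Equation \eqref{Eq:Main} therefore has no solution if $\|v\|\le2$, and exactly one if $\|v\|>2$. That solution is positive, so $u=tv$ is nonconstant. This proves the theorem of Kojima and Mizushima, together with uniqueness.

\begin{theorem}
The orbifold $N$ has a Dehn filling deformation with coefficient $\pm(\mu,\lambda)$ if and only if
\begin{equation*}
\max\{|\mu|,\,|\lambda|,\,|\mu+\lambda|\}>2 ,
\end{equation*}
and the deformation is then unique up to marked isometry. Thus the Dehn filling space of $N$ is the complement in $\mathbb{R}^2\cup\{\infty\}$ of the closed hexagon with vertices $\pm(2,0)$, $\pm(0,2)$, $\pm(2,-2)$.
\end{theorem}

\section{Degenerations}

Since $\dot\Phi_v>0$, the solution $u=tv$ depends real analytically on $(\mu,\lambda)$. To find its limits, put $\hat v=v/\|v\|$ and rewrite \eqref{Eq:Main} as
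\begin{equation*}
\Phi_{\hat v}(\|u\|)=\frac{2\pi}{\|v\|}.
\end{equation*}
The vector $\hat v$ ranges over a compact set. So for each fixed $s>0$, the values $\Phi_{\hat v}(s)$ lie in a compact subinterval of $(0,\pi)$. By monotonicity, $\|u\|<s$ when $\|v\|$ is large, and $\|u\|>s$ when $\|v\|$ is close to $2$.

Hence $u\to0$ as $(\mu,\lambda)\to\infty$, and the two blocks converge to those of $N$. At the hexagon, $\|u\|\to\infty$. By \eqref{Eq:Lengths}, the translation lengths of $\rho(\alpha)$ and $\rho(\beta)$ are $|u_2|$ and $|u_3|$, and the larger of them is at least $\|u\|/2$. Thus \emph{the conjugacy class of the holonomy diverges whenever $(\mu,\lambda)$ approaches the hexagon.}

The cone angles and lengths computed in \cite[Section 6]{KM} come from the same function. Let $p,q$ be coprime integers, let $\theta>0$, and take $(\mu,\lambda)=(2\pi/\theta)(p,q)$ outside the hexagon. Then $c(\alpha^p\beta^q)=i\theta$, so the completion is a cone-manifold with mirror boundary and cone angle $\theta$. Write $u=L\,(0,q,-p)$ with $L>0$. By \eqref{Eq:Lengths}, $\Re c(\pi_1)=L\mathbb{Z}$, so $L$ is the length of the singular locus. Equation \eqref{Eq:Main} becomes
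\begin{equation*}
\theta=\Phi_{(0,q,-p)}(L).
\end{equation*}
Therefore \emph{the cone angle takes exactly the values $0<\theta<\pi\max\{|p|,|q|,|p+q|\}$, and over this interval the length of the singular locus increases strictly from $0$ to $\infty$.}

\section{Remark}

The formulas \eqref{Eq:Lengths} explain why a hexagon appears. The angle triples $(A_j)$ and $(A'_j)$ lie in the triangle
\begin{equation*}
S=\{a\in\mathbb{R}^3 : a_j\ge0,\ a_1+a_2+a_3=\pi\},
\end{equation*}
and the rotational part of the holonomy is their difference. The set $S-S$ of differences is a regular hexagon, and the maximum of $\sum_j v_jb_j$ over $b\in S-S$ is $\pi\|v\|$. So the set of excluded coefficients is the polar of $S-S$, enlarged by the factor $2\pi$.

\end{document}
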